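# The Kesten–Stigum strong law on an arbitrary type space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a supercritical branching process follows its mean almost surely, from almost every starting type, as soon as its mean kernel has a positive eigenfunction and an eigenmeasure with finite pairing. No rate of mixing, spectral gap, bound on spatial spread, topology, or moment beyond the first is required. When the associated Markov chain is Harris ergodic, we obtain the strong law for all integrable test functions and for $U$-statistics with measurable kernels, with extensions to continuous time and to superprocesses. This proves a conjecture of Engländer and Winter on superdiffusions and a conjecture of Bandyopadhyay, Janson and Thacker on Pólya urns, and it answers a question of André and Duchamps. An example shows that the strong law can fail under null recurrence.

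## 1. Introduction

### 1.1 Setting

Let $E$ be a measurable space with a countably generated $\sigma$-field. A population starts from one ancestor $\varnothing$. Each individual $u$ has a type $X_u\in E$ and a random *life*, whose law depends measurably on $X_u$. The life determines the types of its finitely or countably many children, and may carry other randomness.

Write $|u|$ for the generation of $u$ and $\mathbb G_n$ for generation $n$. Let $\mathcal F_n$ be generated by $X_\varnothing$ and the lives of the generations before $n$. Given $\mathcal F_n$, the lives in $\mathbb G_n$ are independent. Write $\mathbb P_x$ for the law when $X_\varnothing=x$, and put
$$Z_n(f)=\sum_{u\in\mathbb G_n}f(X_u),\qquad Mf(x)=\mathbb E_xZ_1(f).$$
Our standing assumption is the following.

**(A)** There are $\rho>1$, a measurable $h:E\to(0,\infty)$ and a measure $\nu$ such that $Mh=\rho h$, $\nu M=\rho\nu$ and $\nu(h)=1$.

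Then $W_n=\rho^{-n}Z_n(h)$ is a nonnegative martingale, whose limit we call $W$. Also, $Pg=M(hg)/(\rho h)$ defines a Markov kernel with invariant probability $\pi(dx)=h(x)\nu(dx)$. Some results use a second assumption, in which $\|\cdot\|$ is the total variation norm.

**(H)** $\|P^n(x,\cdot)-\pi\|\to0$ for every $x\in E$.

This says that $P$ is aperiodic and positive Harris recurrent. It involves no rate and no uniformity in $x$.

The strong law of large numbers is the statement
$$\rho^{-n}Z_n(f)\longrightarrow W\,\nu(f)\quad\text{almost surely}.\tag{1}$$

### 1.2 Previous results

Kesten and Stigum [15] proved (1) for finitely many types. For branching Ornstein–Uhlenbeck particles, Adamczak and Miłoś [1] extended it to $U$-statistics and described the fluctuations. General versions of (1) with infinitely many types have needed additional quantitative hypotheses.

* **General type spaces.** Asmussen and Hering [3] assume uniform convergence of $\rho^{-n}M^n$. Bansaye, Berah and Cloez [5] assume convergence in a weighted norm at a rate $a_n$ with $\sum a_n/n<\infty$, together with a strengthened $L\log L$ condition. Guyon's strong law on the binary tree [13] also assumes a rate.
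* **Branching diffusions.** Chen and Shiozawa [8] use symmetry and a spectral gap. Engländer, Harris and Kyprianou [11] use a moment of order $p>1$, a bound on the spread of the population, and a matching mixing estimate.
* **Countably many types.** Moy [19] assumes second moments. André and Duchamps [2] prove convergence in probability under positive recurrence, and almost sure convergence under a further variance or entropy condition. They ask whether that condition can be dropped, and whether the theory extends to general type spaces.
* **Superdiffusions.** Engländer and Winter [12] proved convergence in probability under product-criticality and conjectured almost sure convergence. Eckhoff, Kyprianou and Winkel [10] obtained it assuming a strong law for an embedded particle system; see also [7].
* **Pólya urns with infinitely many colours.** Almost sure convergence is known under uniform ergodicity [4] and under Lyapunov conditions [17]. Bandyopadhyay, Janson and Thacker [4] conjectured it for every irreducible, aperiodic, positive recurrent stochastic replacement matrix.

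### 1.3 New results

**Theorem 1.** *Assume (A), and let $f$ be measurable with $f/h$ bounded. For $\nu$-almost every $x$,*
$$\rho^{-n}\Big(Z_n(f)-\frac{W}{h(x)}\,\mathbb E_xZ_n(f)\Big)\longrightarrow0\qquad\mathbb P_x\text{-a.s.}$$

Thus (1) holds as soon as the corresponding convergence of means holds. Not even irreducibility is assumed.

For $F:E^m\to\mathbb R$, let $U_n(F)$ be the sum of $F(X_{u_1},\dots,X_{u_m})$ over ordered $m$-tuples of distinct members of $\mathbb G_n$. All test functions below are measurable.

**Theorem 2.** *Assume (A) and (H).*

*(a) If $f/h$ is bounded, then (1) holds under $\mathbb P_x$ for every $x$.*

*(b) If $f\in L^1(\nu)$, then (1) holds under $\mathbb P_x$ for $\nu$-almost every $x$.*

*(c) If $F/h^{\otimes m}$ is bounded, then $\rho^{-mn}U_n(F)\to W^m\nu^{\otimes m}(F)$ holds $\mathbb P_x$-a.s. for every $x$. If $|F|\le f^{\otimes m}$ with $0\le f\in L^1(\nu)$, it holds for $\nu$-almost every $x$.*

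In continuous time, let $E$ be standard Borel and let $(Z_t)_{t\ge0}$ be one of the following.

* **(P)** A branching particle system started from one particle. Given the past up to a fixed time, the particles then alive start independent copies of the system.
* **(S)** A superprocess without deterministic part. This is a Markov process of finite measures with $\mathbb E_\eta e^{-Z_t(f)}=e^{-\eta(V_tf)}$, where $V_1f(x)=\int(1-e^{-\eta(f)})\,\mathcal N(x,d\eta)$ for some kernel $\mathcal N$.

Put $M_tf(x)=\mathbb E_{\delta_x}Z_t(f)$.

**Theorem 3.** *Suppose that $M_th=e^{\lambda t}h$ and $\nu M_t=e^{\lambda t}\nu$ for all $t$, where $\lambda>0$, $0<h<\infty$ and $\nu(h)=1$. Suppose that the kernel $P$ built from $M_1$ satisfies (H). Let $f/h$ be bounded, and let $t\mapsto Z_t(f)$ be a.s. càdlàg from every initial state with $Z_0(h)<\infty$. Then, from every such state,*
$$e^{-\lambda t}Z_t(f)\to W\nu(f)\quad\text{a.s.},\qquad\text{where }W=\lim_ne^{-\lambda n}Z_n(h).$$

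The next corollary settles the three problems mentioned above.

**Corollary 4.**

*(i) Let $E$ be countable and let $M$ be irreducible, aperiodic and positive recurrent, with Perron value $\rho\in(1,\infty)$. From every starting type,*
$$\sum_yh(y)\,\big|\rho^{-n}Z_n(\{y\})-W\nu(\{y\})\big|\to0\quad\text{a.s.}$$

*(ii) Let $Z$ be the superdiffusion associated with $Lu+\beta u-\alpha u^2$ on a domain $D\subseteq\mathbb R^d$, in the setting of [12]. In particular, $L$ is elliptic, $\alpha>0$, and $\beta$ is bounded above. Suppose that the generalized principal eigenvalue $\lambda$ of $L+\beta$ is positive and that $L+\beta-\lambda$ is product-critical, with ground state $\phi$. If $0<Z_0(\phi)<\infty$, then for every nonzero $f\in C_c^+(D)$,*
$$Z_t(f)/\mathbb EZ_t(f)\to W/Z_0(\phi)\quad\text{a.s.}$$
*The same holds for the binary branching diffusion with motion $L$ and branching rate $\beta\ge0$.*

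*(iii) Let $\Lambda$ be a Markov kernel on a standard Borel space that satisfies (H) with invariant law $\pi$. Start an urn from a finite nonzero measure $\mathfrak m_0$. At step $n$, draw a colour $\zeta_n$ with law $\mathfrak m_n/\mathfrak m_n(E)$ and set $\mathfrak m_{n+1}=\mathfrak m_n+\Lambda(\zeta_n,\cdot)$. For every bounded $g$, almost surely,*
$$\frac1n\sum_{k<n}g(\zeta_k)\to\pi(g),\qquad\frac1n\mathfrak m_n(g)\to\pi(g).$$
*For countably many colours, both normalized measures converge a.s. in $\ell^1$.*

Theorem 2(b) also gives the central limit theorem of the small branching regime whenever its variance is finite. Earlier general versions, such as [23] and [9], assume spectral structure, or exponential mixing and fourth moments.

**Corollary 5.** *Assume (A) and (H). Let $f\in L^1(\nu)$, put $v_j(x)=\operatorname{Var}_xZ_1(M^jf)$, and suppose that $\sigma^2=\sum_{j\ge0}\rho^{-j-1}\nu(v_j)<\infty$. For $\nu$-almost every $x$, under $\mathbb P_x$,*
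$$\big(W,\ \rho^{-n/2}(Z_n(f)-M^nf(x))\big)\Rightarrow(W,\ \sigma\sqrt W\,N),$$
*where $N$ is standard normal and independent of $W$.*

Finally, positive recurrence cannot be weakened to recurrence, even if one normalizes by the exact mean.

**Proposition 6.** *There is a binary branching process, whose children move independently by an irreducible aperiodic null recurrent chain on $\{0,1,2,\dots\}$, for which $Y_n=Z_n(\{0\})/\mathbb E_0Z_n(\{0\})$ tends to $1$ in $L^2(\mathbb P_0)$ but $\limsup_nY_n=\infty$ a.s.*

Proposition 8 below characterizes when $W$ is nondegenerate. When $W=0$ the limits in the strong laws vanish, and we make no claim about other normalizations.

### 1.4 The idea

Take binary branching in which the children move independently by $P$. With $\|\cdot\|_2$ the norm of $L^2(\pi)$,
$$\int\pi(dx)\operatorname{Var}_x\big(2^{-n}Z_n(g)\big)=\sum_{k=1}^n2^{-k}\big(\|P^{n-k}g\|_2^2-\|P^{n-k+1}g\|_2^2\big).$$
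If $Pg=tg$ with $0<t<1$, this has order $2^{-n}$, $n2^{-n}$ or $t^{2n}$ according as $2t^2$ is below, equal to or above $1$. These are the three regimes of [1]. For a general chain no rate is available. However, the sum **over $n$** telescopes and is at most $\|g\|_2^2$, and this gives almost sure convergence.

We combine this observation with a pruning argument that removes the moment assumptions. The other tools are classical: the spine [16, 6], Tanny's lemma [24], truncation in the manner of [3] and [20], and Nummelin splitting [21].

## 2. The spine and pruning

Assume (A) from now on. Put $\mathbf P=\int\nu(dx)\mathbb P_x$, and write $\mathbf E$ for its integral. The abbreviation "a.e." for an event refers to this $\sigma$-finite measure. Define
$$w_u=\rho^{-|u|}h(X_u),\qquad\mu_n=\sum_{u\in\mathbb G_n}w_u\delta_{X_u}.$$
Then $\mu_n(g)=\rho^{-n}Z_n(hg)$, $\mu_n(1)=W_n$, and $\mathbb E[\mu_{n+1}(g)\mid\mathcal F_n]=\mu_n(Pg)$.

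For $u\ne\varnothing$, let $B_u$ be the sum of $h(X_v)$ over $u$ and its siblings. The *spine* is the Markov chain $(\xi_n,B_n)$ whose transitions depend only on the first coordinate and are given by
$$\mathbb Q_x[\psi(\xi_1,B_1)]=h(x)^{-1}\,\mathbb E_x\sum_{u\in\mathbb G_1}w_u\psi(X_u,B_u).$$
The chain $(\xi_n)$ has kernel $P$, and the spine is stationary under $\mathbb Q=\int\pi(dx)\mathbb Q_x$. Let $u_k$ be the ancestor of $u$ in generation $k$. Induction on $n$ gives, for $\psi\ge0$,
$$\mathbb E_x\sum_{u\in\mathbb G_n}w_u\,\psi\big((X_{u_k},B_{u_k})_{1\le k\le n}\big)=h(x)\,\mathbb Q_x\big[\psi\big((\xi_k,B_k)_{1\le k\le n}\big)\big].\tag{2}$$

**Lemma 7** (cf. [24]). *Let $(Y_n)$ be a stationary real sequence.*

*(i) If $(Y_2-Y_1)^+$ is integrable, then $Y_n/n\to0$ a.s.*

*(ii) Almost surely, $\limsup Y_n/n<\infty$ implies $\limsup Y_n/n\le0$.*

*Proof.* (i) By Birkhoff's theorem applied to the increments, $Y_n/n$ converges a.s. in $[-\infty,\infty)$. By stationarity it tends to $0$ in probability.

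(ii) Fix an integer $c>0$. The event $I=\{\limsup Y_n/n<c\}$ is shift invariant. The sequence $Y_n'=1_I\sup_{k\ge0}(Y_{n+k}-ck)$ is finite and stationary, and $Y'_{n+1}-Y'_n\le c$. By (i), $Y'_n/n\to0$. On $I$ we have $Y_n\le Y_n'$. ∎

Put $\theta=\rho^{-1/2}$ and let $a$ be a positive integer. Call $u$ *good* if
$$\rho^{-k}B_{u_k}\le a\theta^k\qquad\text{for }1\le k\le|u|.$$
Thus the good children of any individual of generation $k-1$ have total weight at most $a\theta^k$. Let $\mu_n^a$ be the part of $\mu_n$ carried by good individuals. Its mass $W_n^a$ is a nonnegative supermartingale, whose limit we call $W^a$. Let
$$\Gamma=\{\sup_n\rho^{-n}B_n<\infty\}.$$

**Proposition 8.** *For $\nu$-almost every $x$, and for every $x$ under (H),*
$$W^a\uparrow W\quad\mathbb P_x\text{-a.s. as }a\to\infty,\qquad\mathbb E_xW=h(x)\,\mathbb Q_x(\Gamma).$$
*Under (H), $\mathbb Q_x(\Gamma)=\mathbb Q(\Gamma)\in\{0,1\}$ for all $x$. With or without (H), either of the conditions*
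$$\mathbf E\big[Z_1(h)\log^+Z_1(h)\big]<\infty,\qquad\mathbf E\Big[Z_1(h)\log^+\frac{Z_1(h)}{h(X_\varnothing)}\Big]<\infty$$
*implies $\mathbb Q(\Gamma)=1$.*

*Proof.* Let $\Gamma'=\{\sup_n\rho^{-n/2}B_n<\infty\}\subseteq\Gamma$. Lemma 7(ii), applied to $\log B_n$, gives $\mathbb Q(\Gamma\setminus\Gamma')=0$. Hence $\mathbb Q_x(\Gamma)=\mathbb Q_x(\Gamma')$ for almost every $x$. Both events are shift invariant, so their probabilities are bounded $P$-harmonic functions of $x$. Under (H) these functions are constant, and by Lévy's zero–one law the constant is $0$ or $1$.

Fix $x$ with $\mathbb Q_x(\Gamma)=\mathbb Q_x(\Gamma')$. Given $\mathcal F_{n-1}$, the variable $W_n^a$ is a sum of independent terms in $[0,a\theta^n]$. Therefore
$$\mathbb E_x[(W_n^a)^2\mid\mathcal F_{n-1}]\le(W^a_{n-1})^2+a\theta^nW_{n-1},$$
and $(W_n^a)_n$ is bounded in $L^2$. By (2),
$$\mathbb E_xW^a=h(x)\,\mathbb Q_x(B_n\le a\rho^{n/2}\text{ for all }n)\ \uparrow\ h(x)\,\mathbb Q_x(\Gamma').$$
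On $\{\sup_nW_n\le a\}$, every $u\neq\varnothing$ satisfies $\rho^{-|u|}B_u\le a$. So Fatou's lemma and (2) give
$$\mathbb E_x[W;\ \sup_nW_n\le a]\le h(x)\,\mathbb Q_x(\Gamma).$$
Letting $a\to\infty$, we get $\mathbb E_xW\le h(x)\mathbb Q_x(\Gamma)=\lim_a\mathbb E_xW^a$. Since $W^a$ increases in $a$ and $W^a\le W$, the first two claims follow.

The first moment condition says that $\log^+B_1$ is $\mathbb Q$-integrable, so $\log^+B_n=o(n)$ a.s. The second says that $\log^+(B_1/h(\xi_0))$ is $\mathbb Q$-integrable. As $h(\xi_1)\le B_1$, Lemma 7(i) then gives $\log h(\xi_n)=o(n)$, and again $\log^+B_n=o(n)$. ∎

## 3. Proofs of Theorem 1 and Theorem 2(a)

**Proof of Theorem 1.** Let $g=f/h$, and assume $|g|\le1$. Put $c_n=P^ng(X_\varnothing)$. We must show that $\mu_n(g)-c_nW\to0$ a.e.

For $|u|\le n$ define
$$\Phi_u(n)=P^{n-|u|}g(X_u)-c_n,$$
so that $|\Phi_u(n)|\le2$. By (2), the Markov property and the invariance of $\pi$,
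$$\mathbf E\sum_{u\in\mathbb G_k}w_u\Phi_u(n)^2=\mathbb Q\big[(P^{n-k}g(\xi_k)-P^ng(\xi_0))^2\big]=\|P^{n-k}g\|_2^2-\|P^ng\|_2^2.$$
The sum over $n\ge k$ telescopes, which gives the key estimate
$$\sum_{n\ge k}\mathbf E\sum_{u\in\mathbb G_k}w_u\Phi_u(n)^2\le\sum_{j<k}\|P^jg\|_2^2\le k.\tag{3}$$

Fix $a$. For $k\le n$, let $S_k(n)$ be the sum of $w_u\Phi_u(n)$ over good $u\in\mathbb G_k$. Then $S_0(n)=0$ and $S_n(n)=\mu_n^a(g)-c_nW_n^a$.

Let $\Pi_k$ be the set of members of $\mathbb G_k$ that are not good but have a good parent. Put
$$D_k(n)=S_k(n)-\mathbb E[S_k(n)\mid\mathcal F_{k-1}],\qquad C_k(n)=\mathbb E\Big[\sum_{v\in\Pi_k}w_v\Phi_v(n)\,\Big|\,\mathcal F_{k-1}\Big].$$
For $u\in\mathbb G_{k-1}$, the sum of $w_v\Phi_v(n)$ over all children $v$ of $u$ has conditional mean $w_u\Phi_u(n)$. Hence $\mathbb E[S_k(n)\mid\mathcal F_{k-1}]=S_{k-1}(n)-C_k(n)$, and
$$\mu_n^a(g)-c_nW_n^a=\sum_{k=1}^nD_k(n)-\sum_{k=1}^nC_k(n).\tag{4}$$

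*The first sum.* Given $\mathcal F_{k-1}$, different parents contribute independently to $S_k(n)$. By Cauchy–Schwarz, the square of the contribution of one parent is at most $a\theta^k\sum_vw_v\Phi_v(n)^2$, the sum running over its children. Thus
$$\mathbf ED_k(n)^2\le a\theta^k\,\mathbf E\sum_{v\in\mathbb G_k}w_v\Phi_v(n)^2.$$
For fixed $n$ the $D_k(n)$ are martingale differences. So (3) gives
$$\sum_{n\ge1}\mathbf E\Big(\sum_{k=1}^nD_k(n)\Big)^2\le a\sum_{k\ge1}k\theta^k<\infty.$$
Therefore the first sum in (4) tends to $0$ a.e.

*The second sum.* Let
$$\kappa_k=\mathbb E\Big[\sum_{v\in\Pi_k}w_v\,\Big|\,\mathcal F_{k-1}\Big]=W_{k-1}^a-\mathbb E[W_k^a\mid\mathcal F_{k-1}].$$
Then $\sum_k\mathbb E_x\kappa_k\le h(x)$, so $\sum_k\kappa_k<\infty$ $\mathbb P_x$-a.s. for every $x$. We have $|C_k(n)|\le2\kappa_k$. For fixed $k$, Cauchy–Schwarz and (3) give
$$C_k(n)^2\le\kappa_k\,\mathbb E\Big[\sum_{v\in\mathbb G_k}w_v\Phi_v(n)^2\,\Big|\,\mathcal F_{k-1}\Big]\longrightarrow0\quad\text{a.e. as }n\to\infty.$$
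By dominated convergence for series, the second sum in (4) tends to $0$ a.e.

The positive measure $\mu_n-\mu_n^a$ has mass $W_n-W_n^a$. Consequently
$$\limsup_n|\mu_n(g)-c_nW|\le2(W-W^a)\quad\text{a.e.}$$
Let $a\to\infty$ and apply Proposition 8. ∎

**Proof of Theorem 2(a).** Again let $g=f/h$ with $|g|\le1$. Put
$$\Delta=\limsup_n|\mu_n(g)-\pi(g)W_n|\le2W,\qquad\delta(x)=\mathbb E_x\Delta/h(x)\le2.$$
By Theorem 1 and (H), $\pi(\delta)=0$.

Let $I$ consist of the first $j$ children of the root, and let $\Delta^{(u)}$ be the analogue of $\Delta$ for the process started by $u$. The total weight of the descendants of $\mathbb G_1\setminus I$ is a nonnegative martingale. Call its limit $W'$. Then
$$\Delta\le\rho^{-1}\sum_{u\in I}\Delta^{(u)}+2W',\qquad\mathbb E_xW'\le\mathbb E_x\sum_{u\in\mathbb G_1\setminus I}w_u.$$
Take expectations and let $j\to\infty$ to get $\delta\le P\delta$. Hence $\delta(x)\le P^n\delta(x)\to\pi(\delta)=0$ for every $x$. ∎

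## 4. Integrable test functions

We use the elementary bound
$$\sum_{k\ge0}\rho^k\big((\rho^{-k}t)^2\wedge1\big)\le C_\rho\,t\qquad(t\ge0),\qquad C_\rho=\frac{2\rho}{\rho-1}.\tag{5}$$
It follows by summing separately over $\rho^k<t$ and $\rho^k\ge t$.

**Lemma 9.** *Let $(\mathcal G_l)$ be a filtration to which $X_\varnothing$ is measurable from the start, and let $I_l$ be disjoint $\mathcal G_l$-measurable sets of individuals. For $v\in I_l$, let $(Y_{v,n})_n$ be nonnegative $\mathcal G_{l+1}$-measurable sequences. Assume that they are independent over $v\in I_l$ given $\mathcal G_l$, and that $Y_{v,n}=0$ for $n<l$. Suppose that $\mathbf E\sum_vY_{v,n}<\infty$ for each $n$, and that*
$$\sum_n\mathbf E\sum_v(Y_{v,n}^2\wedge1)<\infty.\tag{6}$$
*Then, a.e. as $n\to\infty$,*
$$\sum_l\sum_{v\in I_l}\Big(Y_{v,n}-\mathbb E\big[Y_{v,n}1_{\{Y_{v,n}\le1\}}\mid\mathcal G_l\big]\Big)\to0.$$

*Proof.* By (6), a.e. only finitely many pairs $(v,n)$ have $Y_{v,n}>1$. So we may replace each $Y_{v,n}$ by $Y_{v,n}1_{\{Y_{v,n}\le1\}}$. The terms of the sum are then centred and orthogonal. By (6), the second moments of these sums are summable in $n$. ∎

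**Lemma 10.** *Suppose that the conclusion of Theorem 2(b) holds. Let $\chi\ge0$ be a measurable function of the type and the life, with $\mathbf E\chi_\varnothing<\infty$. Then $\rho^{-n}\sum_{u\in\mathbb G_n}\chi_u\to W\,\mathbf E\chi_\varnothing$ a.e.*

*Proof.* Apply Lemma 9 with $\mathcal G_l=\mathcal F_l$, $I_l=\mathbb G_l$ and $Y_{u,n}=\rho^{-n}\chi_u1_{\{|u|=n\}}$. Since $\nu M^n=\rho^n\nu$, the sum in (6) is at most $C_\rho\mathbf E\chi_\varnothing$ by (5). Thus
$$\rho^{-n}\sum_{u\in\mathbb G_n}\chi_u-\rho^{-n}Z_n(f_n)\to0,\qquad f_n(x)=\mathbb E_x[\chi_\varnothing;\ \chi_\varnothing\le\rho^n].$$
For $n\ge k$ we have $f_k(x)\le f_n(x)\le\mathbb E_x\chi_\varnothing$. Apply (1) to both bounds and let $k\to\infty$. ∎

Now assume (H), so that $P$ is $\pi$-irreducible. By the existence of small sets [18, Theorem 5.2.2], there are $r\ge1$, a function $s:E\to[0,1]$ with $\pi(s)>0$, and a probability $\gamma$ such that
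$$R(x,dy):=P^r(x,dy)-s(x)\gamma(dy)\ge0.$$
Put $G=\sum_{j\ge0}R^j$. We claim that
$$\pi=\pi(s)\,\gamma G,\qquad\text{and}\qquad Gg<\infty\ \ \pi\text{-a.e. whenever }0\le g\in L^1(\pi).\tag{7}$$

To see this, let $\psi=\lim_nR^n1$. Then $R\psi=\psi$, that is, $P^r\psi=\psi+s\,\gamma(\psi)$. Integrating against $\pi$ gives $\gamma(\psi)=0$. So $P^r\psi=\psi$, and (H) shows that $\psi$ is constant, hence zero. Iterating $\pi=\pi(s)\gamma+\pi R$ now gives the first claim. For the second, $\gamma R^iGg\le\gamma Gg<\infty$ for every $i$. Thus $Gg$ is finite $\gamma R^i$-a.e. for every $i$, and hence $\pi$-a.e.

**Proof of Theorem 2(b).** We may take $f\ge0$. We may also take $r=1$. Indeed, the process observed every $r$ generations satisfies (A) and (H). Once (b) is known for it, Lemma 10 with $\chi=Z_j(f)$, $0\le j<r$, covers the remaining generations.

Let $g=f/h$. Part (a), applied to truncations of $g$, gives $\liminf\mu_n(g)\ge W\pi(g)$. It remains to prove the upper bound.

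Choose a jointly measurable $p(x,y)\in[0,1]$ with $p(x,y)P(x,dy)=s(x)\gamma(dy)$. Independently paint each child $v$ of $u$ red with probability $p(X_u,X_v)$, and regard this as part of the life of $u$. The *clan* of $v$ consists of $v$ and those descendants that are reached from $v$ without meeting a further red individual. The clans of the root and of the red individuals partition the population.

Let $T_v(j)$ be $\rho^{-j}$ times the sum of $f$ over the members of the clan of $v$ in generation $|v|+j$. Then $\mathbb E_yT_\varnothing(j)=h(y)R^jg(y)$, and
$$\mu_n(g)=T_\varnothing(n)+\sum_{v\text{ red},\ |v|\le n}\rho^{-|v|}T_v(n-|v|).\tag{8}$$
By (7), $\sum_n\mathbb E_xT_\varnothing(n)<\infty$ for almost every $x$. So $T_\varnothing(n)\to0$ a.e.

For $l\ge1$, let $I_l$ be the set of red individuals with exactly $l$ red individuals on their ancestral line, themselves included. Let $\mathcal G_l$ be generated by $X_\varnothing$ and the lives of all individuals with fewer than $l$ red individuals on their line. Given $\mathcal G_l$, the members of $I_l$ start independent copies of the process. This is the branching property at a stopping line [14].

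Under $\mathbf P$, the types of the red members of $\mathbb G_k$, $k\ge1$, have intensity $\rho^k\pi(s)\gamma(dy)/h(y)$. For the summands in (8), the sum (6) therefore equals
$$\pi(s)\int\frac{\gamma(dy)}{h(y)}\sum_{j\ge0}\mathbb E_y\sum_{k\ge1}\rho^k\big((\rho^{-k}T_\varnothing(j))^2\wedge1\big).$$
By (5) and (7), this is at most $C_\rho\pi(s)\gamma Gg=C_\rho\pi(g)$. We apply Lemma 9 and bound the truncated means by the full means. This gives, a.e.,
$$\mu_n(g)\le\sum_{v\text{ red},\ |v|\le n}w_vR^{n-|v|}g(X_v)+o(1).\tag{9}$$

Next, group the terms of (9) by parent. With
$$T_u'(j)=\rho^{-1}\sum_{v\text{ red child of }u}h(X_v)R^jg(X_v),$$
the sum in (9) equals $\sum_{|u|<n}\rho^{-|u|}T'_u(n-1-|u|)$. Moreover $\mathbb E_xT'_\varnothing(j)=h(x)s(x)\,\gamma R^jg$.

Apply Lemma 9 again, now with $\mathcal G_l=\mathcal F_l$ and $I_l=\mathbb G_l$. By (5), the sum (6) is at most $C_\rho\sum_j\mathbf ET'_\varnothing(j)=C_\rho\pi(g)$. We obtain, a.e.,
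$$\mu_n(g)\le\sum_{k<n}\mu_k(s)\,\gamma R^{n-1-k}g+o(1).$$
By part (a), $\mu_k(s)\to W\pi(s)$. The sequence $(\gamma R^jg)_j$ is summable, so the right side converges to $W\pi(s)\gamma Gg=W\pi(g)$. ∎

**Proof of Corollary 5.** Write $\rho^{-n/2}(Z_n(f)-M^nf(x))=\sum_{j<n}\Delta_{n,j}$, where
$$\Delta_{n,j}=\rho^{-n/2}\big(Z_{n-j}(M^jf)-Z_{n-j-1}(M^{j+1}f)\big).$$
Put $\sigma_j^2=\rho^{-j-1}\nu(v_j)$. Given $\mathcal F_{n-j-1}$, the variable $\Delta_{n,j}$ is a sum of independent centred terms. By Theorem 2(b), their total variance $\rho^{-n}Z_{n-j-1}(v_j)$ tends to $\sigma_j^2W$.

Let $\zeta=Z_1(M^jf)-M^{j+1}f(X_\varnothing)$. Theorem 2(b), applied to $y\mapsto\mathbb E_y[\zeta^2;|\zeta|>c]$ for large $c$, gives Lindeberg's condition. Hence
$$\mathbb E[e^{it\Delta_{n,j}}\mid\mathcal F_{n-j-1}]\to e^{-t^2\sigma_j^2W/2}\quad\text{a.e.}$$
Fix $J$. Since $W_{n-J-1}\to W$, conditioning successively for $j=0,\dots,J$ proves the claimed joint convergence for $\sum_{j\le J}\Delta_{n,j}$, with $\sum_{j\le J}\sigma_j^2$ in place of $\sigma^2$.

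Put $g_j=\rho^{-j-1}v_j/h$. The remaining terms have second moment $h(x)\sum_{J<j<n}P^{n-j-1}g_j(x)$. It therefore suffices to show that $\sum_j\sup_kP^kg_j<\infty$ $\pi$-a.e. We have
$$P^{rq}=R^q+\sum_{l<q}R^ls\otimes\gamma P^{r(q-1-l)},\qquad\sum_lR^ls\le1,\qquad\gamma\le\pi/\pi(s).$$
So for every $g\ge0$,
$$\sup_kP^kg\le G\sum_{i<r}P^ig+\pi(g)/\pi(s).$$
Sum this over $g=g_j$. Since $\pi(\sum_jg_j)=\sigma^2<\infty$, the result is finite $\pi$-a.e. by (7). ∎

## 5. $U$-statistics: proof of Theorem 2(c)

Fix $x$ and $m\ge2$. Let $\Psi=F/h^{\otimes m}$, and assume $|\Psi|\le1$. Since $\sup_{u\in\mathbb G_n}w_u\le a\theta^n+W_n-W_n^a$ for $n\geq 1$, Proposition 8 shows that this supremum tends to $0$ a.s. Tuples with a repeated individual are therefore negligible, and it suffices to show that $\mu_n^{\otimes m}(\Psi)\to W^m\pi^{\otimes m}(\Psi)$.

We first prove that, for every such $\Psi$,
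$$\mu_{n+1}^{\otimes m}(\Psi)-(\mu_nP)^{\otimes m}(\Psi)\to0\quad\text{a.s.}\tag{10}$$
Given $\mathcal F_n$, the measure $\eta=\mu^a_{n+1}$ is a sum of independent measures $\eta_u$, $u\in\mathbb G_n$, each of mass $|\eta_u|\le\varepsilon:=a\theta^{n+1}$. Let $\bar\eta$ be its conditional mean, and write $\mathbb E'$ for conditional expectation given $\mathcal F_n$.

Since $|\eta|\le|\eta-\eta_u|+\varepsilon$, independence gives $\mathbb E'|\eta|^i\le W_n\,\mathbb E'(|\eta|+\varepsilon)^{i-1}$. By induction and Minkowski's inequality, $\mathbb E'|\eta|^i\le(W_n+i\varepsilon)^i$.

Expand $\mathbb E'\eta^{\otimes j}$ and $\bar\eta^{\otimes j}$ over $j$-tuples of parents. The terms with distinct parents agree. The other terms have total mass at most $\binom j2\varepsilon\,\mathbb E'|\eta|^{j-1}$ and $\binom j2\varepsilon W_n^{j-1}$ respectively. Hence
$$\|\mathbb E'\eta^{\otimes j}-\bar\eta^{\otimes j}\|\le j^2\varepsilon(W_n+j\varepsilon)^{j-1}.$$
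Apply this to $\Psi$ with $j=m$, and to $\Psi\otimes\Psi$ with $j=2m$. As $\sup_nW_n<\infty$, we get
$$\mathbb E'\big(\eta^{\otimes m}(\Psi)-\bar\eta^{\otimes m}(\Psi)\big)^2=O(\theta^n)\quad\text{a.s.}$$
By the conditional Borel–Cantelli lemma, $\eta^{\otimes m}(\Psi)-\bar\eta^{\otimes m}(\Psi)\to0$ a.s.

The positive measures $\mu_{n+1}-\eta$ and $\mu_nP-\bar\eta$ have masses $W_{n+1}-W^a_{n+1}$ and $W_n-W_n^a+\kappa_{n+1}$. Both masses tend to $W-W^a$. So the limit superior of the absolute value in (10) is at most $2mW^{m-1}(W-W^a)$. Letting $a\to\infty$ proves (10).

Iterating (10) gives $\mu_{n+k}^{\otimes m}(\Psi)-(\mu_nP^k)^{\otimes m}(\Psi)\to0$ for each fixed $k$. Let $d_k(y)=\|P^k(y,\cdot)-\pi\|$. By Theorem 2(a),
$$\|\mu_nP^k-W_n\pi\|\le\mu_n(d_k)\to W\pi(d_k).$$
Thus
$$\limsup_n\big|\mu_n^{\otimes m}(\Psi)-W^m\pi^{\otimes m}(\Psi)\big|\le mW^m\pi(d_k),$$
and the right side tends to $0$ as $k\to\infty$ by (H).

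Finally, suppose that $|F|\le f^{\otimes m}$. Restrict $F$ to tuples all of whose coordinates lie in $\{f\le ch\}$. The first part applies to the restricted kernel, and $U_n(F)$ changes by at most $mZ_n(f1_{\{f>ch\}})Z_n(f)^{m-1}$. Apply Theorem 2(b) and let $c\to\infty$. ∎

## 6. Continuous time: proof of Theorem 3

**Step 1: an embedded process.** We construct a discrete-time branching process that satisfies (A) and (H) with $\rho=e^\lambda$ and has martingale $e^{-\lambda n}Z_n(h)$. The life of $u$ will include a piece $(Z^u_s)_{0\le s\le1}$ of the original process. For rational $s\in[0,1]$ we will have
$$Z_{n+s}=\sum_{u\in\mathbb G_n}Z_s^u,\qquad\mathbf E\,Z_s^\varnothing(\psi)=e^{\lambda s}\nu(\psi)\quad(\psi\ge0),\tag{11}$$
where $\mathbf E$ refers to the embedded process.

In case (P), let $\mathbb G_n$ be the particles alive at time $n$. The life of a particle is the history of its progeny over the next unit of time.

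In case (S), the individuals are clusters. The types are the finite measures $\eta$ with $0<\eta(h)<\infty$. An individual of type $\eta$ runs the superprocess from $\eta$ for one unit of time. The endpoint has the law of the sum of the points of a Poisson process with intensity $\eta\mathcal N=\int\eta(dx)\mathcal N(x,\cdot)$. Sample these points from their conditional law given the sum, and let them be the children. By the branching property, the first formula in (11) defines a version of the superprocess at rational times.

The mean kernel of the cluster process is $\eta\mapsto\eta\mathcal N$. Since $\int\mathcal N(x,d\eta)\,\eta(\psi)=M_1\psi(x)$, assumption (A) holds with
$$\tilde h(\eta)=\eta(h),\qquad\tilde\nu=\rho^{-1}\nu\mathcal N.$$
Also $\int\tilde\nu(d\eta)\,\eta=\nu$, which gives the second formula in (11). Define Markov kernels
$$J(\eta,dx)=\frac{h(x)\eta(dx)}{\eta(h)},\qquad K(x,d\eta)=\frac{\eta(h)\mathcal N(x,d\eta)}{\rho h(x)}.$$
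Then $KJ=P$, and the Markov kernel associated with the cluster process is $JK$. Since $(JK)^n=JP^{n-1}K$, it satisfies (H).

**Step 2: almost every initial type.** Assume $|f|\le h$, and let $\psi$ be $h+f$ or $h-f$. For rational $s\in[0,1]$ put $Y(s)=e^{-\lambda s}Z_s^\varnothing(\psi)\ge0$.

The martingale $e^{-\lambda s}Z_s^\varnothing(h)$ a.s. has one-sided limits along the rationals at every real point. Since $Z_s^\varnothing(f)$ is càdlàg, the same is true of $Y$. Moreover $Y$ is bounded by twice this martingale, which is uniformly integrable on $[0,1]$ from each initial type. Its mean is integrable over the initial type. So (11) gives $\mathbf EY(s_0\pm)=\nu(\psi)$ for all one-sided limits within $[0,1]$.

For a set $I$, let $\chi^I$ be the infimum of $Y$ over the rationals in $I$. As $\delta\downarrow0$,
$$\chi^{(s_0,s_0+\delta)}\uparrow Y(s_0+),\qquad\chi^{(s_0-\delta,s_0)}\uparrow Y(s_0-).$$
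Fix $\varepsilon>0$. By monotone convergence and compactness, the rationals in $[0,1]$ are covered by finitely many open intervals and rational singletons $I$, each with $\mathbf E\chi^I\ge\nu(\psi)-\varepsilon$. For rational $s\in I$, (11) gives
$$e^{-\lambda(n+s)}Z_{n+s}(\psi)\ge\rho^{-n}\sum_{u\in\mathbb G_n}\chi_u^I.$$
By Lemma 10 the right side tends to $W\,\mathbf E\chi^I$ a.e. Hence, along rational $t$,
$$\liminf_{t\to\infty}e^{-\lambda t}Z_t(h\pm f)\ge W(1\pm\nu(f)).$$
The nonnegative martingale $e^{-\lambda t}Z_t(h)$ tends to $W$ along the rationals. So $e^{-\lambda t}Z_t(f)\to W\nu(f)$ a.e. along the rationals.

**Step 3: every initial type.** Let $\Delta\le2W$ be the limit superior of $e^{-\lambda t}|Z_t(f)-\nu(f)Z_t(h)|$ along the rationals. The proof of Theorem 2(a) applies unchanged to this $\Delta$ and the embedded process. It shows that $\Delta=0$ a.s. from every initial type. This is a statement about the law of the process at rational times, so it holds for the original process. Right-continuity of $Z_t(f)$ extends the convergence to real $t$. ∎

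## 7. Proof of Corollary 4

**(i)** Positive recurrence of $M$ gives (A); see [2]. The chain $P$ is irreducible and aperiodic with an invariant probability, so (H) holds. Theorem 2(a) gives $\mu_n(\{y\})\to W\pi(\{y\})$ for all $y$, and the total masses converge to $W$. Apply Scheffé's lemma.

**(ii)** Take $h=\phi$ and $\nu=\tilde\phi\,dx$, where $\tilde\phi$ is the adjoint ground state and $\int\phi\tilde\phi=1$. Product-criticality is equivalent to positive recurrence of the $\phi$-transformed diffusion, whose invariant density is $\phi\tilde\phi$ [22, Chapter 4]. This gives the eigenvalue relations in Theorem 3.

The transition densities of this diffusion are positive. By Doob's theorem, a Markov kernel with an invariant probability and mutually equivalent transition laws satisfies (H). In particular,
$$e^{-\lambda t}\,\mathbb EZ_t(f)\to Z_0(\phi)\nu(f).$$
For $f\in C_c(D)$, the ratio $f/\phi$ is bounded and $Z_t(f)$ is càdlàg. The claim for branching diffusions now follows from Theorem 3.

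For superdiffusions it remains to check that there is no deterministic part. Let $\psi\in C_c^+(D)$, and let $k_t$ be the decreasing limit of $V_t(c\psi)/c$ as $c\to\infty$. In the Lévy–Khintchine representation of the infinitely divisible measure $Z_1$ started from $\delta_x$, the deterministic part integrates $\psi$ to $k_1(x)$. The mild equation
$$V_1(c\psi)+\int_0^1M_{1-s}\big(\alpha\,V_s(c\psi)^2\big)\,ds=c\,M_1\psi$$
implies $c\int_0^1M_{1-s}(\alpha k_s^2)(x)\,ds\le M_1\psi(x)$ for every $c$. As $\alpha>0$, it follows that $M_{1-s}k_s(x)=0$ for some $s\in(0,1)$. Finally,
$$V_1(c\psi)=V_{1-s}V_s(c\psi)\le M_{1-s}V_s(c\psi),$$
so dominated convergence gives $k_1(x)\le M_{1-s}k_s(x)=0$. Thus we are in case (S), and Theorem 3 applies.

The condition $\sup\alpha\phi<\infty$, which is part of the conjecture in [12], was not needed.

**(iii)** Consider immortal particles. A particle of colour $y$ gives birth at rate $1$, each child having colour law $\Lambda(y,\cdot)$. The ancestor has an extra type $*$ and gives birth with intensity measure $\mathfrak m_0$. The colours, listed in order of birth, have the law of $(\zeta_n)$.

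Take $\lambda=1$, $\nu=\pi$, $h=1$ on $E$, and $h(*)=\mathfrak m_0(E)$. The $h$-transformed chain jumps at rate $1$, by $\Lambda$ on $E$ and by $\mathfrak m_0/\mathfrak m_0(E)$ from $*$. It therefore satisfies (H). Also $W>0$ a.s., because the progeny of the first child is a Yule process.

Theorem 3, applied to $g1_E$ and $1_E$, gives the first limit. Replacing $g$ by $\Lambda g$ gives the second. Scheffé's lemma gives convergence in $\ell^1$ for countably many colours. ∎

## 8. Proof of Proposition 6

Let $\tau\ge1$ have generating function $1-(1-z)^{2/5}$, so that $\mathbb P(\tau=j)\asymp j^{-7/5}$. Let the chain move from $j\ge1$ to $j-1$, and from $0$ to $\tau-1$. It is irreducible, aperiodic and null recurrent.

The return probabilities $q_n=P^n(0,0)$ have generating function $(1-z)^{-2/5}$. Hence $q_n\asymp(n+1)^{-3/5}$ and $q_{n+1}/q_n\to1$. Put $q_n=0$ for $n<0$. We have $Y_n=Z_n(\{0\})/(2^nq_n)$.

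*Convergence in $L^2$.* Decomposing into martingale increments by generation gives
$$\operatorname{Var}Y_n=q_n^{-2}\sum_{k=1}^n2^{-k}q_{k-1}\operatorname{Var}(q_{n-k+1-\tau}).$$
For $m\ge1$ the ratio $q_{m-\tau}/q_m$ has mean $1$. On $\{\tau\le m/2\}$ it is uniformly bounded, and it tends to $1$ pointwise. Since $\sum_iq_i^2<\infty$, the event $\{\tau>m/2\}$ contributes $O(m^{-7/5}q_m^{-2})=O(m^{-1/5})$ to its second moment. Thus $\operatorname{Var}(q_{m-\tau})=o(q_m^2)$. As $q_{n-k+1}/q_n\le Ck$, dominated convergence gives $\operatorname{Var}Y_n\to0$.

*Almost sure divergence.* A subsequence of $Y_n$ tends to $1$ a.s. So a.s. there are infinitely many $k$ with $Z_{k-1}(\{0\})\ge2^k/k$.

A child of an individual at $0$ has type at least $4^k$ with probability at least $c\,2^{-4k/5}$. By the conditional Borel–Cantelli lemma, infinitely many generations $k$ contain an individual of some type $\ell\ge4^k$. Such an individual has $2^\ell$ descendants at $0$ in generation $k+\ell$. Therefore
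$$Y_{k+\ell}\ge2^{-k}/q_{k+\ell}\ge c'\,2^{k/5},$$
and $\limsup_nY_n=\infty$ a.s. ∎
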